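\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb K}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Nset}{\mathbb N}
\newcommand{\Cset}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ep}{\varepsilon}
\newcommand{\A}{{\mathsf A}_\ep}
\newcommand{\Up}{{\mathsf U}_\ep}
\newcommand{\CA}{{\mathsf{CA}}_\ep}
\newcommand{\CU}{{\mathsf{CU}}_\ep}
\newcommand{\Ch}{\widehat{\mathsf C}_\ep}
\newcommand{\B}{{\widetilde B}}
\newcommand{\KB}{\Ker\big(\,\overline{\B}^{\top}\big)}
\newcommand{\ex}{\mathbf{ex}}
\newcommand{\fr}{\mathbf{fr}}
\newcommand{\inv}{\mathbf{inv}}
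\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Oz}{Oz}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Frobenius automorphisms as frozen variables]
{Frobenius automorphisms of root of unity quantum cluster algebras as frozen variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Yakimov determined the endomorphisms of a partial root of unity quantum or upper quantum cluster algebra that fix its Frobenius center, and the automorphisms that fix its full center. We give a short proof of their three classification theorems. The idea is to adjoin an automorphism to a seed as one more frozen variable. The equations in the classification then become the compatibility condition for the enlarged seed, and no weights have to be followed through mutations. Ozone groups are obtained by linear algebra over $\Zset/\ell$, without the Skolem--Noether theorem, and their description by conjugations no longer needs a coprimality assumption. We also show by an example that, without coprimality, the Frobenius center of the upper algebra has to be enlarged for the classification to hold.
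\end{abstract}
\maketitle

\section{Introduction}

\subsection{Automorphisms fixing central subalgebras}
Let $\KK$ be any field. Given $\KK$-algebras $C\subseteq R$, write $\End(R/C)$ and $\Aut(R/C)$ for the endomorphisms and automorphisms of $R$ that restrict to the identity on $C$. A quantum algebra at an $\ell$-th root of unity has two natural choices of $C$. One is its \emph{Frobenius center}, built from $\ell$-th powers. The other is its full center, which gives the \emph{ozone group}
\[
\Oz(R):=\Aut(R/Z(R))
\]
of Chan, Gaddis, Won and Zhang \cite{CGWZ1,CGWZ2}. They showed that the ozone group of a PI skew polynomial ring is generated by the conjugations by its generators. Further families were treated in \cite{GY,GV1,GV2}.

Wu and Yakimov \cite{WY} solved both problems for the root of unity quantum cluster algebras of \cite{NTY,HLY}, and applied the answer to quantum function algebras and quantum unipotent cells. Here we reprove their general results, \cite[Theorems A--C]{WY}, by a simpler argument. We do not revisit the applications.

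\subsection{The classification theorems}
The following data are fixed throughout; the definitions are recalled in Sect.~\ref{prelim}.
\begin{itemize}
\item An odd positive integer $\ell$ and a primitive $\ell$-th root of unity $\ep^{1/2}\in\KK$.
\item A root of unity quantum seed $\Sigma_0=(M,\B)$ with indices $[1,N]=\ex\sqcup\fr$, frame matrix $\Om$, and symmetrizer $D=\diag(d_k;\,k\in\ex)$.
\item A nerve $\Theta$ containing $\Sigma_0$, and a subset $\inv\subseteq\fr$.
\end{itemize}
They define the partial quantum and upper quantum cluster algebras $\A\subseteq\Up$, with Frobenius centers $\CA$ and $\CU$. Let $\Ch$ be the central subalgebra of $\Up$ generated by $\CA$ and $\CU$. Each $\theta\in(\Zset/\ell)^N$ defines an automorphism of the ambient skew field by
\[
\sigma_\theta(M(f)):=\ep^{\theta\cdot f}M(f),\qquad f\in\Zset^N.
\]
We identify $\theta$ with $\sigma_\theta$, and with the restriction of $\sigma_\theta$ to any algebra containing $\A$ that it preserves.

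\begin{thmintro}\label{thmA}
Let $R$ and $C$ be algebras with $\A\subseteq R\subseteq\Up$ and $\CA\subseteq C\subseteq R\cap\Ch$.
\begin{enumerate}
\item[(i)] We have
\[
\End(R/C)=\Aut(R/C)=\big\{\theta\in\KB \mid \sigma_\theta(R)\subseteq R\big\}.
\]
For $R=\A$ and $R=\Up$, this is the whole group $\KB$.
\item[(ii)] The group $\Oz(R)$ is the intersection of the group in part (i) with $(\Ker\Om)^\perp$.
\end{enumerate}
\end{thmintro}

In \cite[Theorem A]{WY}, part (i) is stated for the pairs $(\A,\CA)$ and $(\Up,\CU)$, and the inclusion $\CA\subseteq\CU$ is presented as part of the setting. Whenever this inclusion holds, $\Ch=\CU$, and Theorem~\ref{thmA} is that result together with its extension \cite[Theorem 4.4]{WY}. It does hold under the condition
\begin{description}
\item[(Coprime)] $\gcd(\ell,d_k)=1$ for all $k\in\ex$.
\end{description}
Without (Coprime) the inclusion can fail, and so can part (i) for the pair $(\Up,\CU)$; see Example~\ref{ex}. This is the reason for introducing $\Ch$. The statements about $\A$ and about ozone groups are unaffected.

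In the next two theorems, $(R,C)$ is either $(\A,\CA)$ or $(\Up,\CU)$.

\begin{thmintro}\label{thmB}
Suppose that (Coprime) holds.
\begin{enumerate}
\item[(i)] Let a split torus $T$ of rank $|\fr|$ act on $R$. Suppose that all cluster variables of the seeds in $\Theta$ are $T(\KK)$-eigenvectors and that the $\ell$-torsion subgroup $T(\KK)[\ell]$ acts faithfully. Then $\Aut(R/C)=T(\KK)[\ell]$, and $\Oz(R)$ is the subgroup fixing all $M(f)$ with $\ol f\in\Ker\Om$.
\item[(ii)] Such a torus exists. For $\ell>1$, one can take the subtorus $T_\B\subseteq\Gm^N$ with cocharacter lattice $\Ker(\B^\top)\subseteq\Zset^N$. Consequently, $\KB\cong(\Zset/\ell)^{|\fr|}$.
\end{enumerate}
\end{thmintro}

\begin{thmintro}\label{thmC}
We have
\[
\Oz(R)=\{\Om\ol g \mid g\in\Zset^N,\ \ell \text{ divides } d_kg_k \text{ for all } k\in\ex\},
\]
and $\Om\ol g$ acts by $r\mapsto M(g)^{-1}rM(g)$. In particular, under (Coprime),
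\[
\Oz(R)=\Om\Big(\bigoplus_{i\in\fr}(\Zset/\ell)\ol{e_i}\Big)
\]
consists of the conjugations by monomials in the frozen variables with exponents in $[0,\ell-1]$.
\end{thmintro}

The second statement is \cite[Theorem C]{WY}. The first extends it to arbitrary $D$.

\subsection{The method and earlier work}
Adjoin to the seed $\Sigma_0$ a frozen variable $z$ that occurs in no exchange relation and acts by conjugation as $\sigma_\theta$. The enlarged pair is compatible exactly when $\ol{\B}^\top\theta=0$. A frozen variable quasi-commutes with every cluster variable, so in that case $\sigma_\theta$ rescales all of them. The same observation, applied after freezing the directions in which the equation fails, gives the converse on any nerve. This is Lemma~\ref{key}.

That lemma replaces the mutation of weight vectors and the accompanying calculations in \cite[Sect.~3]{WY}. The proof of Theorem~\ref{thmC} in \cite{WY} relies on \cite[Lemma 1.9]{CGWZ2}, hence on the Skolem--Noether theorem; we use the identity $(\Ker\Om)^\perp=\Img\Om$ instead. The Newton polytopes, eigenspace decomposition and Smith normal form of \cite{WY} are not needed either. Theorems \ref{thmA}, \ref{thmB}(i) and \ref{thmC} use only those facts about cluster algebras that are already required to state them.

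Three steps follow \cite{WY}: showing first that a Frobenius endomorphism rescales the cluster variables, testing $\sigma_\theta$ on central monomials, and comparing orders of groups in Theorem~\ref{thmB}(i). For the first we use the familiar argument with highest and lowest terms, which goes back to Higman \cite{H}. Rescalings and gradings of cluster algebras were related to $\Ker(\B^\top)$ by Gekhtman, Shapiro and Vainshtein \cite[Lemma 2.3]{GSV}; see also \cite[Proposition 5.1]{LS} and \cite[Proposition 3.5]{WiYa}. Nerves are due to Fraser \cite{F}. Grabowski and Launois \cite{GL} put cluster structures on skew Laurent extensions of graded quantum cluster algebras. We use that construction in the opposite direction, deducing homogeneity from the existence of the enlarged seed.

\subsection{Notations}
A bar denotes reduction modulo $\ell$; we omit it inside dot products with vectors in $(\Zset/\ell)^N$. The subgroups $\Ker\Om$ and $\Img\Om$, and orthogonal complements for the dot product, are taken in $(\Zset/\ell)^N$. We write $e_1,\dots,e_N$ for the standard basis of $\Zset^N$, and $[f]_\pm$ for the vector with entries $\max(\pm f_i,0)$. To \emph{fix} a set means to fix each of its elements.

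\subsection*{AI statement} This paper was written by an AI system.

\section{Preliminaries on root of unity quantum cluster algebras}\label{prelim}

\subsection{Seeds and mutation}
We follow \cite{NTY}, which adapts \cite{BZ} to roots of unity. Since $\ell$ is odd, $\ep$ also has order $\ell$.

Let $\Om$ be a skew-symmetric $N\times N$ matrix over $\Zset/\ell$, and put $\Om(f,g):=f\cdot\Om\ol g$. A \emph{toric frame} of a division $\KK$-algebra $\FF$, with matrix $\Om$, is a linearly independent family $M(f)$, $f\in\Zset^N$, such that
\[
M(f)M(g)=\ep^{\Om(f,g)/2}M(f+g)
\]
and $\FF$ is the skew field of fractions of its span $\TT(M)$. The \emph{cluster variables} $x_i:=M(e_i)$, $i\in[1,N]$, commute up to powers of $\ep$, and they determine $\Om$ and $M$.

A \emph{seed} $(M,\B)$ consists of a toric frame and an integer matrix $\B=(b_{ij})$ with columns $b^k\in\Zset^N$, $k\in\ex$. One requires positive integers $d_k$ such that $(d_ib_{ij})_{i,j\in\ex}$ is skew-symmetric and the \emph{compatibility condition}
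\begin{equation}\label{comp}
\Om(b^k,f)=\ol{d_kf_k},\qquad k\in\ex,\ f\in\Zset^N
\end{equation}
holds. The $d_k$ need not be relatively prime. The mutation $\mu_k$, $k\in\ex$, replaces $x_k$ by
\begin{equation}\label{exch}
x_k':=M([b^k]_+-e_k)+M([b^k]_--e_k),
\end{equation}
keeps the other cluster variables, and replaces $b_{ij}$ by
\begin{equation}\label{mut}
b'_{ij}:=\begin{cases}-b_{ij},& k\in\{i,j\},\\
b_{ij}+\frac12\big(|b_{ik}|b_{kj}+b_{ik}|b_{kj}|\big),&\text{otherwise.}\end{cases}
\end{equation}
(In characteristic $2$ it is understood that $\B$ has no zero column, so that $x'_k\ne0$.) A \emph{nerve} is a set $\Theta$ of seeds that is connected by mutations within $\Theta$ and contains, for each $k\in\ex$, a pair of seeds related by $\mu_k$.

\subsection{The algebras and their Frobenius centers}
Let $\TT(M)_\geq$ be the span of those $M(f)$ with $f_i\geq0$ for all $i\in\fr\setminus\inv$. Let $\TT(M)_\geq^\ell$ be the span of those for which also $f\in\ell\Zset^N$; it is central in $\FF$. The algebra $\A$ is generated by the cluster variables of the seeds in $\Theta$ and by $x_i^{-1}$, $i\in\inv$. The algebra $\CA$ is generated by the $\ell$-th powers of these elements. As in \cite{HLY,WY},
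\[
\Up:=\bigcap_{(M',\B')\in\Theta}\TT(M')_\geq,\qquad
\CU:=\bigcap_{(M',\B')\in\Theta}\TT(M')^\ell_\geq .
\]
This setting rests on two standard facts.
\begin{enumerate}
\item[(Q1)] The mutation of a seed is a seed with the same $D$, and $\mu_k^2=\id$ \cite[Sect.~3.1]{NTY}.
\item[(Q2)] The Laurent phenomenon: $\A\subseteq\Up$ \cite[Theorem 3.10]{NTY}.
\end{enumerate}
They are proved there over $\Zset[\ep^{1/2}]$. Over $\KK$, the proof of the first is unchanged and the second follows by specializing coefficients.

Under (Coprime), the $\ell$-th powers of the cluster variables satisfy the classical exchange relations \cite[Proposition 4.4]{NTY}. The classical Laurent phenomenon, which is (Q2) for $\ell=1$, then gives $\CA\subseteq\CU$.

Only Theorem~\ref{thmB}(ii) involves the known action of $T_\B$ \cite[Sect.~3.3]{MNTY}. Under (Coprime), for each $\nu\in\Ker(\B^\top)\subseteq\Zset^N$, the grading $\deg M(f):=\nu\cdot f$ of $\TT(M)$ restricts to $\A$ and $\Up$, and all cluster variables are homogeneous. These gradings define the action.

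\section{Automorphisms as frozen variables}

\subsection{Diagonal automorphisms}
Let $\sigma$ be an automorphism of $\FF$ with $\sigma^\ell=\id$. We call $\sigma$ \emph{diagonal} in a seed if all cluster variables of that seed are eigenvectors of $\sigma$.

\begin{theorem}\label{diag}
The automorphism $\sigma_\theta$ is diagonal in every seed of $\Theta$ if and only if $\theta\in\KB$.
\end{theorem}

Consider any seed $\Sigma=(M,\B)$ in which $\sigma$ is diagonal, say $\sigma(M(f))=\ep^{\theta\cdot f}M(f)$. The two summands in \eqref{exch} are eigenvectors whose eigenvalues have ratio $\ep^{\theta\cdot b^k}$. Their sum is an eigenvector exactly when this ratio is $1$. Hence
\begin{equation}\label{J}
J(\Sigma):=\{k\in\ex\mid\sigma\text{ is diagonal in }\mu_k\Sigma\}
=\{k\in\ex\mid\theta\cdot b^k=0\}.
\end{equation}

\subsection{Enlarging a seed}

\begin{lemma}\label{key}
If $\sigma$ is diagonal in $\Sigma$ and $k\in J(\Sigma)$, then $J(\mu_k\Sigma)=J(\Sigma)$.
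\end{lemma}

\begin{proof}
Form the skew Laurent extension of $\FF$ by an element $z$ with $z^{-1}rz=\sigma(r)$ for $r\in\FF$. In its skew field of fractions, $x_1,\dots,x_N,z$ are the cluster variables of a toric frame with matrix
\[
\wh\Om=\begin{pmatrix}\Om&\theta\\-\theta^\top&0\end{pmatrix}.
\]
Declare only the indices $j\in J(\Sigma)$ exchangeable, with columns $(b^j,0)\in\Zset^{N+1}$. By \eqref{comp} and \eqref{J},
\[
\wh\Om\big((b^j,0),(f,n)\big)=\Om(b^j,f)+n\,\theta\cdot b^j=\ol{d_jf_j},
\]
so we have obtained a seed $\wh\Sigma$.

Mutations in the directions in $J(\Sigma)$ ignore the deleted columns and keep the last row zero. Thus, for $j\in J(\Sigma)$, the cluster of $\mu_j\mu_k\wh\Sigma$ is the cluster of $\mu_j\mu_k\Sigma$ together with $z$. By (Q1), its members commute with $z$ up to scalars. This says that $\sigma$ is diagonal in $\mu_j\mu_k\Sigma$. Therefore $J(\Sigma)\subseteq J(\mu_k\Sigma)$. Since $\mu_k$ is an involution, the opposite inclusion follows by interchanging the two seeds.
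\end{proof}

\begin{proof}[Proof of Theorem~\ref{diag}]
Take $\sigma=\sigma_\theta$. By \eqref{J}, $\theta\in\KB$ means that $J(\Sigma_0)=\ex$. If this holds, the lemma shows inductively that $\sigma$ is diagonal, with $J=\ex$, in all seeds obtained from $\Sigma_0$ by mutations.

Conversely, let $\sigma$ be diagonal in every seed of $\Theta$. Whenever $\Sigma,\mu_k\Sigma\in\Theta$, we have $k\in J(\Sigma)=J(\mu_k\Sigma)$. As $\Theta$ is a nerve, $J$ is constant on $\Theta$ and contains every $k\in\ex$.
\end{proof}

\begin{remark}
The fact (Q1) is elementary, and its content for $z$ can be displayed. Put $v_\pm:=[b^k]_\pm-2e_k$. For $j\neq k$, \eqref{mut} reads $(b')^j=b^j+b_{kj}v_\pm$, with the sign of $b_{kj}$. The last column of $\wh\Om$ mutates to $\theta'=\theta+(\theta\cdot v_\pm)\ol{e_k}$, with either sign. Since $b'_{kj}=-b_{kj}$, we get $\theta'\cdot(b')^j=\theta\cdot b^j$. So the calculations with weights in \cite{GSV,WiYa} and \cite[Lemma 3.6]{WY} correspond to one column of the calculation that is made when quantum seeds are defined.
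\end{remark}

\section{Frobenius and ozone automorphism groups}

From now on $(M,\B)$ is again the initial seed.

\subsection{Frobenius endomorphisms}

\begin{proof}[Proof of Theorem~\ref{thmA}(i)]
Let $\phi\in\End(R/C)$, and let $x=M'(e_i)$ be a cluster variable of a seed in $\Theta$. Then $\phi(x)\in\TT(M')$ and $\phi(x)^\ell=x^\ell$. Order $\Zset^N$ lexicographically. If $f$ and $g$ are the highest and lowest exponents in $\phi(x)$, then $\ell f$ and $\ell g$ are the highest and lowest exponents in $\phi(x)^\ell$. Hence $f=g=e_i$, and $\phi(x)=cx$ with $c^\ell=1$.

In particular, $\phi$ agrees on $x_1,\dots,x_N$ with $\sigma_\theta$ for a unique $\theta$. Given $r\in R$, choose $f\in\Nset^N$ so that $M(f)r$ is a polynomial in $x_1,\dots,x_N$. The two maps agree on $M(f)$ and on $M(f)r$, hence on $r$. Thus $\phi=\sigma_\theta|_R$. It is an automorphism because $\phi^\ell=\id$, and $\theta\in\KB$ by Theorem~\ref{diag}.

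Conversely, let $\theta\in\KB$. By Theorem~\ref{diag}, $\sigma_\theta$ multiplies each cluster variable of each seed $(M',\B')\in\Theta$ by an $\ell$-th root of unity. So it preserves $\A$ and every $\TT(M')_\geq$, and it fixes $\CA$ and every $\TT(M')^\ell_\geq$. Therefore it preserves $\Up$ and fixes $\Ch\supseteq C$.
\end{proof}

\subsection{Ozone groups and conjugations}

\begin{proof}[Proof of Theorem~\ref{thmA}(ii)]
Since $\CA$ is central, $\Oz(R)$ lies in the group of part (i). An element of $R\subseteq\TT(M)$ is central if and only if it commutes with $x_1,\dots,x_N$, that is, if and only if it is a combination of monomials $M(f)$ with $\ol f\in\Ker\Om$. Each element of $\Ker\Om$ has a lift $f\in\Nset^N$, and then $M(f)\in R$. So $\sigma_\theta$ fixes $Z(R)$ exactly when $\theta\in(\Ker\Om)^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Skew-symmetry gives $\Img\Om\subseteq(\Ker\Om)^\perp$. Both groups have order $\ell^N/|\Ker\Om|$, because the dot product identifies $(\Zset/\ell)^N$ with its character group. So they are equal, and Theorem~\ref{thmA} gives
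\[
\Oz(R)=\KB\cap\Img\Om .
\]
By \eqref{comp}, $b^k\cdot\Om\ol g=\ol{d_kg_k}$, which proves the first formula. The identity
\[
M(g)^{-1}M(f)M(g)=\ep^{f\cdot\Om\ol g}M(f)
\]
shows that $\Om\ol g$ acts as claimed. Under (Coprime), the conditions on $g$ say that $\ol{g_k}=0$ for $k\in\ex$. Since only $\ol g$ matters, $g$ can be taken in $[0,\ell-1]^N$.
\end{proof}

\subsection{Torus actions}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The $d_k$ are units modulo $\ell$, so by \eqref{comp} the map $\ol{\B}^\top:(\Zset/\ell)^N\to(\Zset/\ell)^{\ex}$ is onto. Hence, by Theorem~\ref{thmA}, the group
\[
\Aut(R/C)=\Aut(R/\CA)=\KB
\]
has order $\ell^{|\fr|}$.

(i) An element of $T(\KK)[\ell]$ multiplies the cluster variables by $\ell$-th roots of unity, so it fixes $\CA$. Thus $T(\KK)[\ell]$ embeds in $\Aut(R/C)$, whatever the rank of $T$. When the rank is $|\fr|$, the two groups have the same order. The description of $\Oz(R)$ restates Theorem~\ref{thmA}(ii).

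(ii) The lattice $\Ker(\B^\top)$ is a direct summand of $\Zset^N$ of some rank $n\geq|\fr|$. So $T_\B$ is a subtorus of $\Gm^N$ of rank $n$, and $T_\B(\KK)$ acts faithfully on the span of $x_1,\dots,x_N$. The embedding in (i) gives $\ell^n\leq\ell^{|\fr|}$, whence $n=|\fr|$ if $\ell>1$. If $\ell=1$, all the finite groups are trivial and any subtorus of $T_\B$ of rank $|\fr|$ will do.
\end{proof}

\section{The upper Frobenius center without coprimality}

The following variant of \cite[Example 4.6]{WY} satisfies the hypotheses of \cite[Theorem A]{WY}. It shows that Theorem~\ref{thmA}(i) does not extend to the pair $(\Up,\CU)$ in general.

\begin{example}\label{ex}
Take $\KK=\Cset$, $\ell=3$, $\ex=\{1,2\}$, $\fr=\inv=\{3\}$, and
\[
\B=\begin{pmatrix}0&1\\-3&0\\1&0\end{pmatrix},\qquad
\Om=\begin{pmatrix}0&1&0\\-1&0&0\\0&0&0\end{pmatrix},\qquad D=\diag(3,1).
\]
Let $\Theta=\{\Sigma_0,\mu_1\Sigma_0,\mu_2\Sigma_0,\mu_1\mu_2\Sigma_0\}$. The variable $x_3$ is central, and the three new cluster variables are
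\[
x_1^{-1}(x_3+x_2^3),\qquad x_2'=M(e_1-e_2)+M(-e_2),\qquad x_1^{-1}\big(1+(x_2')^3x_3\big).
\]

Let $(y,P)$ be either $(x_2,\,x_3+x_2^3)$ or $(x_2',\,1+(x_2')^3x_3)$, and put $S_y:=\Cset[y^{\pm3},x_3^{\pm3}]$. An element of $\CU$ lies in both $S_y[x_1^{\pm3}]$ and $S_y[(x_1^{-1}P)^{\pm3}]$. So its coefficient of $x_1^{3n}$ lies in $S_y\cap S_yP^{-3n}$. For $n\neq0$ this intersection is zero, because the automorphism $x_3\mapsto\ep x_3$ of $\Cset(y^3,x_3)$ fixes $S_y$ but not $P^{3n}$. Therefore $\CU\subseteq S_{x_2}\cap S_{x_2'}$. The elements $x_2^3$, $(x_2')^3=x_2^{-3}(1+x_1^3)$ and $x_3^3$ are algebraically independent, so
\[
\CU=\Cset[x_3^{\pm3}],\qquad\text{and in particular}\quad\CA\not\subseteq\CU.
\]

Now let $\xi$ be a primitive ninth root of unity, and define an automorphism of $\FF$ by
\[
\tau(x_1)=x_1,\qquad\tau(x_2)=\xi x_2,\qquad\tau(x_3)=\xi^3x_3 .
\]
It multiplies the three new cluster variables by $\xi^3$, $\xi^{-1}$ and $1$, so it restricts to an automorphism of $\Up$. It fixes $\CU$ and has order $9$, whereas $\KB\cong\Zset/3$.
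\end{example}

\end{document}
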